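# Smooth norms on dense subspaces from a divergent series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dantas, Hájek and Russo proved that the linear span of a long unconditional basis has an equivalent $C^\infty$ norm. We give a short, explicit proof. The new unit ball is a sublevel set of a single series, which is a finite sum on every ball of radius less than one and diverges at every finitely supported unit vector. The same principle gives short proofs of their theorem on analytic norms and of their later smooth renorming theorems for $\ell_p(\Gamma)$ and for biorthogonal systems.

## 1. Introduction

All spaces are real. Smoothness of a norm means Fréchet smoothness away from $0$. A function is *$C^\infty$-LFC* if, near each point, it is a $C^\infty$ function of finitely many continuous linear functionals. A norm $\|\cdot\|$ is *approximable* by norms of a given kind if, for each $r\in(0,1)$, some norm $N$ of that kind satisfies $\|\cdot\|\le N\le r^{-1}\|\cdot\|$.

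Our main subject is the following theorem, which solved Problem 149 of [9]. We keep the lettering of [1] and write $P_A$ for the coordinate projections.

**Theorem B** ([1, Theorems B and 4.1]). *Let $X$ be a Banach space with an unconditional basis $(e_\gamma)_{\gamma\in\Gamma}$, where $\Gamma$ is any set, and let $Y=\operatorname{span}\{e_\gamma\}$. Then $Y$ has an equivalent $C^\infty$ norm. If $\|P_A\|\le1$ for all $A\subseteq\Gamma$, then the norm of $Y$ is approximable by $C^\infty$ norms.*

### Previous work

On spaces of countable dimension, Vanderwerff [14] constructed $C^1$ norms and Hájek [10] constructed $C^\infty$ norms. After [1], Dantas, Hájek and Russo extended Theorem B to spans of fundamental biorthogonal systems [2] and to $\bigcup_{0<s<p}\ell_s(\Gamma)\subseteq\ell_p(\Gamma)$ [3]. Both extensions have longer proofs, and the simplest earlier proof of Theorem B that I know is the original one.

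That proof fixes two coupled sequences of parameters and an auxiliary norm $\sup_A(1+\varepsilon_{|A|})\|P_Ax\|$. It chooses a smooth norm on each finite-dimensional coordinate subspace and forms a sum over all finite $A\subseteq\Gamma$. Its core is a two-case estimate [1, Claim 4.2] showing that this sum is locally finite near the auxiliary closed unit ball.

### What is new

The theorems below are known, and the contribution is the proofs. We ask for smoothness only on the **open** unit ball of the given norm, and make the defining function large on the unit sphere of $Y$. For Theorem B, local finiteness is then automatic, because the $n$-th term of our series vanishes on the ball of radius $1-1/n$. The auxiliary norm, the coupled parameters, the sum over finite sets and the core estimate all disappear.

Sections 2 and 3 contain the complete proof of Theorem B. It uses only convolution in $\mathbb R^d$ and the ordinary implicit function theorem, and it produces $C^\infty$-LFC norms. The remaining sections are not needed for Theorem B. Section 4 proves Theorem A of [1], and Section 5 proves the smooth approximation theorems of [2] and [3]. An appendix proves Theorem C, so all three lettered theorems of [1] are covered.

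Several ingredients are classical. Smoothing a Minkowski functional by the implicit function theorem is standard [12, Chapter 5]. Truncating small coordinates and convolving coordinatewise is a known technique on $c_0(\Gamma)$ [7, 11]. Countable decompositions of the sphere, with rates of approximation, are used for polyhedral renorming in [8]. No result of these works is assumed.

## 2. A lemma on level sets

Let $X$ be a Banach space with closed unit ball $B$ and open unit ball $U$. Let $Y$ be a linear subspace with unit sphere $S_Y$.

**Lemma 1.** *Let $0<r<1$. Let $\Phi\colon X\to[0,\infty]$ be a sum of nonnegative, continuous, even, convex functions vanishing at $0$. Suppose that*

- *(a) $\Phi\le1$ on $rB$;*
- *(b) $\Phi$ is finite and $C^\infty$ on $U$;*
- *(c) $\Phi>1$ on $S_Y$.*

*Then there is a norm $N$ on $X$ with $\|\cdot\|\le N\le r^{-1}\|\cdot\|$ that is $C^\infty$ on an open set $W\supseteq Y\setminus\{0\}$. If $\Phi$ is analytic or $C^\infty$-LFC on $U$, then so is $N$ on $W$.*

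*Proof.* The function $\Phi$ is lower semicontinuous. Hence $C=\{x\in B:\Phi(x)\le1\}$ is closed, convex and symmetric, and $rB\subseteq C\subseteq B$. Let $N$ be the norm with unit ball $C$. By (c), the open set $W=\{x:N(x)>\|x\|\}$ contains $Y\setminus\{0\}$.

For $x\in W$, the point $v=x/N(x)$ lies on the boundary of $C$ and in $U$, where $\Phi$ is continuous. Thus $\Phi(v)=1$, and convexity gives $\Phi'(v)v\ge\Phi(v)-\Phi(0)=1$. So $s=N(x)$ is a continuous solution of $\Phi(x/s)=1$ on $W$, and along this solution
$$\partial_s\big[\Phi(x/s)\big]=-\Phi'(v)v/N(x)\ne0 .$$
By the implicit function theorem, $N$ is $C^\infty$ on $W$, and analytic if $\Phi$ is.

If $\Phi=G\circ T$ near $v$, with $T\colon X\to\mathbb R^d$ bounded and linear and $G$ smooth, apply the same theorem to $G(w/s)=1$. It shows that near $x$ the norm $N$ is a smooth function of $T$. ∎

## 3. Proof of Theorem B

Passing to the equivalent norm $\sup_A\|P_Ax\|$ reduces the first assertion to the second. So assume $\|P_A\|\le1$ for all $A$, and normalise $\|e_\gamma\|=1$. The coordinates of $x\in X$ satisfy $|x_\gamma|\le\|x\|$, and only finitely many of them exceed a given positive number in modulus.

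**Step 1: shrink the coordinates.** Fix $t>0$ and put
$$Sx=\sum_\gamma\operatorname{sgn}(x_\gamma)\,(|x_\gamma|-2t)_+\,e_\gamma\in Y,\qquad Q=\{z\in X:|z_\gamma|\le2t\text{ for all }\gamma\}.$$
Then
$$\|Sx\|=\operatorname{dist}(x,Q).\tag{1}$$
Indeed, $x-Sx\in Q$. Conversely, if $z\in Q$, each coordinate of $Sx$ lies between $0$ and the corresponding coordinate of $x-z$. So $Sx$ is a convex combination of vectors $P_A(x-z)$, and $\|Sx\|\le\|x-z\|$. By (1), the function $x\mapsto\|Sx\|$ is continuous, even and convex.

**Step 2: average.** Let $\rho$ be an even $C^\infty$ probability density supported in $[-t,t]$. For finite $A\subseteq\Gamma$, identify $\mathbb R^A$ with $\operatorname{span}\{e_\gamma:\gamma\in A\}$. Define
$$q_t(x)=\int_{[-t,t]^A}\|S(x+u)\|\prod_{\gamma\in A}\rho(u_\gamma)\,du ,$$
where $A$ is any finite set containing $\{\gamma:|x_\gamma|>t\}$. The choice of $A$ does not matter: if $|x_\gamma|\le t$, then $S$ erases the $\gamma$-th coordinate of $x+u$ for every $u_\gamma\in[-t,t]$. One set $A$ serves for a whole line segment, so $q_t$ is convex. It is also even.

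The set $A=\{\gamma:|x_\gamma|>t/2\}$ serves for all $z$ with $\|z-x\|<t/2$, and for these $z$ we have $S(z+u)=S(P_Az+u)$. So $q_t(z)$ is the value at $P_Az$ of the convolution of a continuous function on $\mathbb R^A$ with a smooth, compactly supported kernel. Hence $q_t$ is $C^\infty$-LFC. Moreover,
$$q_t(x)\le\|x\|\quad(x\in X),\qquad q_t(y)\ge\|y\|-3t\,|\operatorname{supp}y|\quad(y\in Y).\tag{2}$$
The first inequality follows from (1), since $u\in Q$. For the second, take $A=\operatorname{supp}y$. Then $S(y+u)-y$ is supported in $A$ and has coordinates of modulus at most $3t$.

**Step 3: sum.** Fix a nondecreasing convex $C^\infty$ function $\varphi\colon\mathbb R\to[0,\infty)$ that vanishes exactly on $(-\infty,-1]$. For an integer $m\ge2$, put
$$\Phi(x)=\sum_{n\ge m}\varphi\Big(n\big(q_{2^{-n}}(x)-1\big)\Big).$$
Each term is even, convex and $C^\infty$-LFC. By (2), the $n$-th term vanishes when $\|x\|\le1-1/n$. So $\Phi=0$ on $(1-1/m)B$, and $\Phi$ is a finite sum on $cB$ for every $c\in(0,1)$.

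If $y\in S_Y$, then (2) gives $n(q_{2^{-n}}(y)-1)\to0$. The terms of the series tend to $\varphi(0)>0$, so $\Phi(y)=\infty$.

Lemma 1 applies with $r=1-1/m$, and $m$ is arbitrary. ∎

## 4. Analytic norms

**Theorem A** ([1, Theorem A and Section 3]). *The norm of each of the following spaces $Y$ is approximable by analytic norms:*

1. *the finitely valued sequences in $\ell_\infty$;*
2. *any normed space of countable dimension;*
3. *the finitely supported vectors in $\ell_1(\mathfrak c)$.*

*In particular, $\ell_\infty$, every separable Banach space and $\ell_1(\mathfrak c)$ have dense subspaces with equivalent analytic norms.*

We use a series of even powers, as in [6] and [1]. For recent uses of countable boundaries in incomplete spaces, see [5]. Since we need convergence only on $U$, the diagonal operator and the perturbation arguments of [1] are unnecessary.

*Proof.* Let $X$ be the completion of $Y$ and fix $r\in(0,1)$. We first find $(f_n)\subseteq X^*$ such that $\sup\|f_n\|<1/r$, $\limsup\|f_n\|\le1$, and each $y\in S_Y$ satisfies $|f_n(y)|\ge1$ for some $n$.

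1. Take the coordinate functionals.
2. Write $Y=\bigcup_kE_k$ with $\dim E_k<\infty$, and choose $c_k\in(1,1/r)$ decreasing to $1$. By Hahn–Banach and compactness, finitely many sets $\{f>1\}$ with $\|f\|=c_k$ cover the unit sphere of $E_k$. List these functionals for $k=1,2,\dots$
3. Use $\{0,1\}^{\mathbb N}$ as the index set. Take the countably many continuous functions $\{0,1\}^{\mathbb N}\to\{\pm1\}$, viewed as functionals on $\ell_1$. They realise every choice of signs on every finite set.

Now put
$$\Phi(x)=2\sum_{n\ge1}f_n(x)^{2(m+n)}.$$
Then $\Phi\ge2$ on $S_Y$. Since $r\sup\|f_n\|<1$, we have $\Phi\le1$ on $rB$ when the integer $m$ is large.

Give the complexification of $X$ the norm $\|x+iz\|=\sup_{\|f\|\le1}|f(x)+if(z)|$. The complex extensions of the $f_n$ keep their norms, so the series converges uniformly on each complex ball about $0$ of radius less than $1$. Its sum is therefore holomorphic, and $\Phi$ is analytic on $U$. Apply Lemma 1. ∎

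## 5. The later extensions of Theorem B

**Theorem 2** ([3, Main Theorem]). *For $1\le p<\infty$, the norm $\|\cdot\|_p$ on $Y=\bigcup_{0<s<p}\ell_s(\Gamma)$ is approximable by $C^\infty$-LFC norms.*

*Proof.* Use the function $\Phi$ of Section 3 on $X=\ell_p(\Gamma)$, and let $y\in\ell_s(\Gamma)$ with $s<p$. In Step 2, the $\gamma$-th coordinate of $y-S(y+u)$ has modulus at most $\min(|y_\gamma|,3t)$. Hence
$$\|y-S(y+u)\|_p^p\le(3t)^{p-s}\sum_\gamma|y_\gamma|^s,$$
and so $\|y\|_p-q_t(y)=O(t^{1-s/p})$. If $\|y\|_p=1$, we again get $n(q_{2^{-n}}(y)-1)\to0$ and $\Phi(y)=\infty$. Apply Lemma 1. ∎

The proof of the next theorem in [2] uses a reduction to bounded biorthogonal systems, Troyanski's locally uniformly rotund renorming, and an inductive construction of compatible slices. We keep from [2] the idea of covering finite-dimensional pieces of the sphere by slices. With Lemma 1, one elementary inequality for a norm of Day's type [4] replaces those three tools.

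**Theorem 3** ([2, Theorem A(ii), with approximation]). *Let $(e_\gamma;f_\gamma)_{\gamma\in\Gamma}$ be a biorthogonal system in a Banach space $X$, with $Y=\operatorname{span}\{e_\gamma\}$ dense. Then every equivalent norm on $Y$ is approximable by $C^\infty$-LFC norms.*

*Proof.* Extend the given norm to $X$ and call it $\|\cdot\|_0$. Rescale the system so that each $f_\gamma$ has norm one, and write $x_\gamma=f_\gamma(x)$. By density of $Y$, the set $\{\gamma:|x_\gamma|>t\}$ is finite for all $x\in X$ and $t>0$. For $\varepsilon\in(0,1)$ define
$$\|x\|^2=\|x\|_0^2+\varepsilon\sup\sum_{j=1}^k2^{-j}x_{\gamma_j}^2,$$
where the supremum is over finite sequences of distinct indices. Then $\|\cdot\|_0\le\|\cdot\|\le\sqrt{1+\varepsilon}\,\|\cdot\|_0$. It suffices to apply Lemma 1 to $\|\cdot\|$ with $r=1-\varepsilon$.

Let $a\in S_Y$. Its supremum is attained at some enumeration $\gamma_1,\dots,\gamma_k$ of $\operatorname{supp}a$, since deleting indices outside the support and appending missing ones cannot decrease the sum. Choose $h\in X^*$ with $|h|\le\|\cdot\|_0$ and $h(a)=\|a\|_0$, and set
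$$[x,z]=h(x)h(z)+\varepsilon\sum_{j=1}^k2^{-j}x_{\gamma_j}z_{\gamma_j},\qquad g_a=[a,\cdot\,].$$
This form is positive semidefinite, with $[x,x]\le\|x\|^2$ and $[a,a]=1$. By Cauchy–Schwarz, $\|g_a\|=g_a(a)=1$. For $x\in B$ and $\gamma\in\operatorname{supp}a$,
$$\varepsilon2^{-k}(a_\gamma-x_\gamma)^2\le[a-x,a-x]\le2-2g_a(x).\tag{3}$$

Put $\delta_n=\varepsilon2^{-n}/(16n^2)$. For $1\le|A|\le n$, let $M_{n,A}$ be a finite $\delta_n$-net inside the compact set
$$K_{n,A}=\{a\in S_Y:\operatorname{supp}a=A,\ |a_\gamma|\ge1/n\text{ for all }\gamma\in A\}.$$
With $\varphi$ as in Section 3, define
$$\Phi(x)=\sum_{n\ge1}\ \sum_{1\le|A|\le n}\ \sum_{a\in M_{n,A}}\varphi\Big(\frac{|g_a(x)|-1}{2\delta_n}\Big).$$
Each $y\in S_Y$ lies in $K_{n,\operatorname{supp}y}$ for all large $n$. Each such $n$ contributes a term at least $\varphi(-1/2)>0$, so $\Phi(y)=\infty$. This is (c).

Suppose the term indexed by $(n,A,a)$ is nonzero at $x\in B$. Then $|g_a(x)|>1-2\delta_n$. Using $\|g_a\|=1$, and (3) for $x$ or $-x$, we get
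$$\|x\|>1-2\delta_n,\qquad |x_\gamma|>\frac1{2n}\quad(\gamma\in A).\tag{4}$$
The first inequality gives (a).

Given $z\in U$, choose an integer $L$ with $\|z\|+\frac1{4L}<1-2\delta_L$. By (4), a term that is nonzero somewhere on the ball $\|x-z\|<\frac1{4L}$ has $n<L$ and $A\subseteq\{\gamma:|z_\gamma|>\frac1{4L}\}$. There are only finitely many such terms, so $\Phi$ is $C^\infty$-LFC on $U$. This gives (b). ∎

## Appendix. Theorem C

This negative result is a variant of a theorem of Partington [13] and is independent of the method above. We replace the duality argument of [1] by a classical exhaustion argument going back to Day [4], and then finish as in [1].

**Theorem C** ([1, Theorem 5.1]). *Let $\kappa$ be a cardinal of uncountable cofinality. Let $Z$ be the space of finitely valued, countably supported functions on $\kappa$, with the supremum norm. For every equivalent norm $\|\cdot\|$, the space $(Z,\|\cdot\|)$ contains an isometric copy of $(Z,\|\cdot\|_\infty)$.*

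*Proof.* Let $\emptyset\ne R\subseteq\kappa$. A *pattern in $R$* is a map from a countable subset of $R$ to $\{0,\pm1\}$, viewed as an element of $Z$ by extending it by zero. Let $M(p)$ be the supremum of the norms of the patterns in $R$ that extend $p$.

Start with $p_1\ne0$, and choose $p_{n+1}$ extending $p_n$ with $\|p_{n+1}\|\ge M(p_n)-1/n$. If $q$ extends $p_{n+1}$, then so does $2p_{n+1}-q$. Hence
$$M(p_n)\ge\|q\|\ge2\|p_{n+1}\|-M(p_n)\ge M(p_n)-2/n.$$
So $\bigcup_np_n$ is a nonzero pattern all of whose extensions in $R$ have the same norm.

For $\alpha<\kappa$, recursively choose such a pattern $v_\alpha$ in the nonempty set $\kappa\setminus\bigcup_{\beta<\alpha}\operatorname{dom}v_\beta$. Define $T\colon Z\to Z$ by the pointwise sum $Ta=\sum_\alpha a_\alpha v_\alpha$. If $a\ne0$ is $\{0,\pm1\}$-valued, then $\|Ta\|=\|v_{\min\operatorname{supp}a}\|$. Thus, for $\alpha<\beta$,
$$2\|v_\beta\|\le\|v_\alpha+v_\beta\|+\|v_\alpha-v_\beta\|=2\|v_\alpha\|.$$
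By uncountable cofinality, $\|v_\alpha\|$ is eventually a constant $c>0$. Discard an initial segment and reindex, so that $\|v_\alpha\|=c$ for all $\alpha$.

Let $a\in Z$ with $\|a\|_\infty=1$. It is a finite convex combination of $\{0,\pm1\}$-valued elements of $Z$, so $\|Ta\|\le c$. Choose $\alpha$ with $|a_\alpha|=1$, and obtain $b$ from $a$ by changing the signs of all other coordinates. Then $2c=\|Ta+Tb\|\le\|Ta\|+c$. Hence $T/c$ is an isometric embedding. ∎
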